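\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Tor}{\mathrm{Tor}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Leading terms and coherent pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cautis and Williams that, over a strictly tamely presented ring, coherent pullback is preserved by strictly tamely presented base change. The original argument goes through the structure of the derived category of a coherent polynomial ring. We instead filter a single finitely generated algebra by monomials, and the required bound on Tor then comes from the Hilbert basis theorem.
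\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A morphism $A \to B$ of connective rings has \emph{coherent pullback} if $- \ot_A B$ preserves coherent modules. Cautis and Williams \cite{CW} develop this condition as an infinite-type substitute for finite Tor-dimension, and it has been applied to Coulomb branches \cite{CW2} and to a coherent form of geometric Satake \cite{Lia}. Unlike finite Tor-dimension, it can be lost after base change. The basic positive result is \cite[Thm.~3.11]{CW}: if $A$ is strictly tamely presented over a Noetherian ring, then coherent pullback survives base change along any strictly tamely presented $A \to A'$. The purpose of this paper is to give a simpler proof of this theorem, with the same hypotheses (Theorem~\ref{thm:main}).

The difficulty is one of uniformity. We know that $M \ot_A B$ is bounded when $M$ is coherent over $A$, and we want the same when $M$ is coherent over $A'$. Such an $M$ is generally assembled from infinitely many coherent $A$-modules, each with its own bound. Our observation is that, apart from a harmless flat extension of scalars, it can be assembled from copies of \emph{finitely many} of them. One then takes the worst of finitely many bounds.

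\subsection{Technical overview}
Section \ref{sec:conv} recalls the definitions and the four foundational facts we use. No result of \cite{CW} is assumed.

The whole proof is in Section \ref{sec:tame}. Noetherian approximation (Proposition \ref{prop:model}) lets us replace $M$ with a finitely generated algebra $D$ over an ordinary Noetherian ring $R$. Listing the monomials in the generators of $D$ gives a filtration with cyclic quotients $R/I_i$. Each $I_i$ is generated by some of the leading coefficients of one finite Gr\"obner basis, so only finitely many different quotients occur (Lemma \ref{lem:filt}). The theorem follows by the long exact sequence.

Section \ref{sec:stcoh} is a supplement, and is not used in the proof of the theorem. It recovers the variant noted in \cite[Rem.~3.16]{CW}, in which there is no Noetherian base. We do not revisit the later results of \cite{CW} on stacks.

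\subsection{Relations to existing literature}
The only earlier proof we know is that of \cite{CW}. It first replaces $A$ and $A'$ with ordinary rings, checking that the hypotheses are preserved. It then reduces from finitely presented algebras to polynomial rings, and from these to $A[x]$. Its key input, extracted from the proof of \cite[Thm.~7.1]{Swa}, is that the coherent $A[x]$-modules are generated as a stable category by those extended from $A$. Lemma \ref{lem:filt} takes the place of these reductions and of Swan's result. In particular, our proof of the theorem uses no resolutions, no induction on variables, and no module theory over non-Noetherian polynomial rings.

Two steps are shared with \cite{CW}. One is the use of flatness to pass to a term of a tame presentation. The other is the approximation argument in Proposition \ref{prop:model}, which is distilled from the proofs of \cite[Props.~3.3, 3.7]{CW} and goes back to \cite[Sec.~I.2, Ex.~12]{Bou}. We do not need the intrinsic characterization of tame presentations, or their stability under composition, through which coherence is obtained in \cite{CW}.

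Lemma \ref{lem:filt} itself is classical in substance, and what we contribute is its application here. The $I_i$ are the coefficient ideals studied by Bayer, Galligo, and Stillman \cite{BGS}. Filtrations of this kind underlie Grothendieck's generic freeness lemma \cite[Lem.~6.9.2]{EGA} and its proofs by Gr\"obner bases \cite{Vas,CRS}; see \cite{HC} for recent refinements. The good behavior of Gr\"obner bases over flat colimits of Noetherian rings is noted in \cite[Ex.~5.4]{NS}.

\section{Conventions}\label{sec:conv}

Our terminology agrees with that of \cite{CW}.

\begin{itemize}
\item A ring is a connective $\mathbb{E}_\infty$-ring, and is \emph{ordinary} if it is discrete. Tensor products are derived, while quotients by ideals are the usual ones. Filtered colimits are taken over directed sets.

\item Indexing is cohomological. The truncation $\tau_{\leq n} A$ of a ring $A$ retains $H^i(A)$ for $-n \leq i \leq 0$. We write $\Mod_A^{\geq -c}$ for the category of $A$-modules with no cohomology in degrees below $-c$. It is closed under extensions, direct summands, and filtered colimits. A module is \emph{left bounded} if it lies in $\Mod_A^{\geq -c}$ for some $c$.

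\item A ring $A$ is \emph{Noetherian} (resp.\ \emph{coherent}) if every ideal (resp.\ every finitely generated ideal) of $H^0(A)$ is finitely presented, and each $H^i(A)$ is finitely presented over $H^0(A)$. A module is \emph{coherent} if it is almost perfect and left bounded.

\item An $A$-algebra is \emph{finitely $n$-presented} if it is a compact object of the category of $n$-truncated $A$-algebras. This category depends only on $\tau_{\leq n} A$. For $n = 0$ we recover the ordinary finitely presented $H^0(A)$-algebras.

\item An $A$-algebra $A'$ is \emph{strictly tamely presented} if, for each $n \geq 0$, the ring $\tau_{\leq n} A'$ is a filtered colimit of finitely $n$-presented $A$-algebras over each of which it is flat. Such a colimit is a \emph{strictly tame presentation of order $n$}.
\end{itemize}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] Flat morphisms are closed under composition and base change. If $A \to A'$ is flat, then $H^i(M \ot_A A') \cong H^i(M) \ot_{H^0(A)} H^0(A')$ for every $A$-module $M$ \cite[Sec.~7.2.2]{HA}.

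\item[(F2)] Extension of scalars preserves almost perfect modules \cite[Prop.~2.7.3.1]{SAG}. A module over a coherent ring $A$ is coherent exactly when it is bounded and its cohomology groups are finitely presented over $H^0(A)$ \cite[Prop.~7.2.4.17]{HA}.

\item[(F3)] A finitely $n$-presented algebra over a Noetherian ring is Noetherian \cite[Prop.~7.2.4.31]{HA}, \cite[Prop.~4.2.4.1]{SAG}.

\item[(F4)] If $C$ is finitely $n$-presented over a filtered colimit $T \cong \colim R_\al$, then for all sufficiently large $\al$ we have $C \cong \tau_{\leq n}(S_\al \ot_{R_\al} T)$. Here $S_\al$ is finitely $n$-presented over $R_\al$, and $S_\be \cong \tau_{\leq n}(S_\al \ot_{R_\al} R_\be)$ compatibly for $\be \geq \al$ \cite[Cor.~4.4.1.4, Prop.~4.1.3.2]{SAG}.
\end{enumerate}

\section{Tamely presented algebras}\label{sec:tame}

Fix a Noetherian ring $k$. We first show that a finite amount of data in a strictly tamely presented algebra is defined over a Noetherian ring (Proposition \ref{prop:model}). We then deduce the base change theorem (Theorem \ref{thm:main}).

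\subsection{Noetherian models}
The following construction supplies both the coherence of our rings and the reduction to finite type.

\begin{Proposition}\label{prop:model}
Let $k \to A$ and $\psi: A \to A'$ be strictly tamely presented. Given $n \geq 0$ and $f_1, \dotsc, f_s \in H^0(A')$, there is a diagram of $n$-truncated rings
\begin{equation}\label{eq:model}
\begin{tikzcd}
R \arrow[r] \arrow[d, "\mathrm{flat}"'] & S \arrow[d, "\mathrm{flat}"] & \\
\tau_{\leq n} A \arrow[r] & C \arrow[r, "\mathrm{flat}"] & \tau_{\leq n} A'
\end{tikzcd}
\end{equation}
whose bottom row factors $\tau_{\leq n}\psi$, such that $R$ is Noetherian, $S$ is finitely $n$-presented over $R$, $C \cong S \ot_R \tau_{\leq n} A$, and the $f_j$ lift to $H^0(S)$. Moreover, $A$ and $A'$ are coherent.
\end{Proposition}

\begin{proof}
Choose a term $C$ in a strictly tame presentation of $\tau_{\leq n} A'$ over $A$ such that the $f_j$ lift to $H^0(C)$. Apply (F4) to $C$ and to a strictly tame presentation $\tau_{\leq n} A \cong \colim R_\al$ over $k$. Since $H^0(C) \cong \colim H^0(S_\al)$, the $f_j$ lift to some $H^0(S_\al)$, and we set $R := R_\al$ and $S := S_\al$. Both are Noetherian by (F3). As $\tau_{\leq n} A$ is flat over $R$, the ring $S \ot_R \tau_{\leq n} A$ is flat over $S$. It is therefore already $n$-truncated, and so is isomorphic to $C$. This gives (\ref{eq:model}).

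The composition $S \to \tau_{\leq n} A'$ is flat. Hence $H^{-n}(A')$ and the ideal $(f_1, \dotsc, f_s) \subset H^0(A')$ are obtained by extension of scalars from $H^{-n}(S)$ and from an ideal of $H^0(S)$, respectively. Since $S$ is Noetherian, both are finitely presented. As $n$ and the $f_j$ were arbitrary, $A'$ is coherent. Taking $\psi$ to be the identity shows that $A$ is coherent.
\end{proof}

\subsection{Coherent pullback}
We can now turn to the main result.

\begin{Theorem}[{\cite[Thm.~3.11]{CW}}]\label{thm:main}
Let $A$ be a strictly tamely presented $k$-algebra and $A'$ a strictly tamely presented $A$-algebra. If $A \to B$ has coherent pullback, then so does $A' \to A' \ot_A B$.
\end{Theorem}

The uniformity we need is provided by the next lemma.

\begin{Lemma}\label{lem:filt}
Let $R$ be an ordinary Noetherian ring and $D$ an ordinary finitely generated $R$-algebra. Then $D$ is the union of a chain of $R$-submodules $0 = D_0 \subset D_1 \subset \cdots$ with $D_i/D_{i-1} \cong R/I_i$, where only finitely many distinct ideals $I_i$ occur.
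\end{Lemma}

\begin{proof}
Write $D = P/J$, where $P = R[x_1, \dotsc, x_r]$ and $r \geq 1$. List the monomials as $m_1, m_2, \dotsc$, ordered first by degree and then lexicographically. Let $P_i$ be the $R$-span of $m_1, \dotsc, m_i$, and let $D_i$ be its image in $D$. Then $D_i/D_{i-1} \cong R/I_i$ for
\[
I_i := \{ a \in R \mid a m_i \in J + P_{i-1} \}.
\]
Multiplication by a monomial preserves the order, so $I_i \subset I_j$ whenever $m_i$ divides $m_j$. Thus $\bigoplus_i I_i m_i$ is an ideal of $P$, namely the ideal of leading terms of $J$. By the Hilbert basis theorem it is generated by finitely many terms $a_1 m_{i_1}, \dotsc, a_t m_{i_t}$. Comparing coefficients of $m_i$, we see that $I_i$ is generated by those $a_\ell$ for which $m_{i_\ell}$ divides $m_i$. So at most $2^t$ ideals occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be a coherent $A'$-module. Its extension of scalars to $A' \ot_A B$ is $M \ot_A B$, and by (F2) we need only show that this is left bounded. This property of $M$ is preserved by shifts and extensions. Since $A'$ is coherent (Proposition \ref{prop:model}), $M$ has finitely many nonzero cohomology groups, all finitely presented over the coherent ring $H^0(A')$. Adding one generator at a time gives each of them a finite filtration with finitely presented cyclic quotients. We may therefore assume $M = H^0(A')/(f_1, \dotsc, f_s)$.

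Take the diagram (\ref{eq:model}) for $n = 0$, and let $D$ be the quotient of $S$ by lifts of the $f_j$. Set $N := D \ot_S C \cong D \ot_R H^0(A)$ and $E := H^0(A) \ot_A B$. Flatness of $S \to H^0(A')$ gives $M \cong H^0(A') \ot_C N$, so that
\[
M \ot_A B \cong H^0(A') \ot_C (N \ot_A B), \qquad N \ot_A B \cong D \ot_R E.
\]
As $H^0(A')$ is flat over $C$, it suffices to show that $D \ot_R E$ is left bounded.

Filter $D$ as in Lemma \ref{lem:filt}. Flatness of $R \to H^0(A)$ gives
\[
(R/I_i) \ot_R E \cong \big(H^0(A)/I_i H^0(A)\big) \ot_A B.
\]
Since $A$ is coherent and $I_i$ is finitely generated, $H^0(A)/I_i H^0(A)$ is a coherent $A$-module by (F2). The right-hand side is thus left bounded by hypothesis. Only finitely many ideals occur, so there is a single $c$ with $(R/I_i) \ot_R E \in \Mod_R^{\geq -c}$ for all $i$. Closure under extensions gives $D_i \ot_R E \in \Mod_R^{\geq -c}$ for all $i$, and hence $D \ot_R E \cong \colim (D_i \ot_R E)$ lies in $\Mod_R^{\geq -c}$.
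\end{proof}

When infinitely many coefficient ideals occur the conclusion can fail, even for an ordinary algebra with one generator. The following is a variation on \cite[Ex.~3.10]{CW}.

\begin{Example}
Let $A = \C[t_1, t_2, \dotsc]$ and $B = A/(t_1, t_2, \dotsc)$. A finitely presented $A$-module is extended from finitely many variables, hence has a finite free resolution, so $A \to B$ has coherent pullback. Now consider
\[
A' := A[x]/(t_1 x, t_2 x^2, t_3 x^3, \dotsc) \cong \bigoplus_{i \geq 0} A/(t_1, \dotsc, t_i) \cdot x^i.
\]
The Koszul complex shows that the $i$th summand contributes a nonzero class to $H^{-i}(A' \ot_A B)$. Thus the pullback of the coherent $A'$-module $A'$ is unbounded.
\end{Example}

\section{Stably coherent rings}\label{sec:stcoh}

In \cite[Rem.~3.16]{CW} it is noted that the hypothesis on $k \to A$ may be replaced by coherence assumptions. For completeness we show that this variant also follows from a uniform bound. Leading terms are no longer controlled by the Hilbert basis theorem, so we use homogenization and the Koszul complex, as in the usual proof of the syzygy theorem.

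\begin{Proposition}
Let $A \to A'$ be a strictly tamely presented morphism of coherent rings, and suppose $H^0(A)[x_0, \dotsc, x_r]$ is coherent for all $r$. If $A \to B$ has coherent pullback, then so does $A' \to A' \ot_A B$.
\end{Proposition}

\begin{proof}
Set $R := H^0(A)$ and $E := R \ot_A B$. As before, it suffices to bound $M \ot_A B$ for $M = H^0(A')/(f_1, \dotsc, f_s)$. Lift the $f_j$ to a term $C$ of a strictly tame presentation of order zero, and let $D$ be the quotient of $C$ by the lifts. By flatness of $C \to H^0(A')$, it suffices to show that $D \ot_R E$ is left bounded.

Write $D = R[x_1, \dotsc, x_r]/(g_1, \dotsc, g_t)$. Let $Q = R[x_0, \dotsc, x_r]$, with each variable of weight one, and let $\fm = (x_0, \dotsc, x_r)$. Let $G = \bigoplus_{d \geq 0} G_d$ be the quotient of $Q$ by homogenizations of the $g_j$. As $R$-modules we have
\[
D \cong G/(x_0 - 1)G \cong \colim \big( G_0 \xrightarrow{x_0} G_1 \xrightarrow{x_0} \cdots \big).
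\]
Since $Q$ is coherent, $G$ has a resolution $L$ by finite free graded $Q$-modules generated in nonnegative weights. The complex $K := L/\fm L$ consists of finite free $R$-modules, so its cohomology is finitely presented. This cohomology is $\Tor^Q_*(G,R)$, which is bounded by the Koszul resolution of $R$. Thus $K$ is a coherent $A$-module, and $K \ot_R E \cong K \ot_A B$ lies in $\Mod_R^{\geq -c}$ for some $c$.

For each $d$, the powers of $\fm$ give $L/\fm^{d+1}L$ a finite filtration whose quotients are finite direct sums of copies of $K$. Hence $(L/\fm^{d+1}L) \ot_R E \in \Mod_R^{\geq -c}$. The weight $d$ summand of $L/\fm^{d+1}L$ equals that of $L$, which resolves $G_d$. So $G_d \ot_R E \in \Mod_R^{\geq -c}$ for all $d$, and passing to the colimit gives the same bound for $D \ot_R E$.
\end{proof}

\begin{thebibliography}{CW23b}

\bibitem[BGS92]{BGS}
D.~Bayer, A.~Galligo, and M.~Stillman, \emph{Gr\"obner bases and extension of scalars}, arXiv:alg-geom/9202021.

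\bibitem[Bou72]{Bou}
N.~Bourbaki, \emph{Commutative algebra}, Hermann, Paris, 1972.

\bibitem[CRS23]{CRS}
Y.~Cid-Ruiz and I.~Smirnov, \emph{Effective generic freeness and applications to local cohomology}, arXiv:2302.08196.

\bibitem[CW23a]{CW}
S.~Cautis and H.~Williams, \emph{Tamely presented morphisms and coherent pullback}, arXiv:2306.03119.

\bibitem[CW23b]{CW2}
S.~Cautis and H.~Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal{N}=2$ gauge theories}, arXiv:2306.03023.

\bibitem[Gro65]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[HC26]{HC}
M.~Hochster and Y.~Chen, \emph{Filtration theorems, Hilbert functions, and generic freeness}, arXiv:2610.41200.

\bibitem[Lia26]{Lia}
S.~Liang, \emph{A coherent version of geometric Satake equivalence}, arXiv:2601.07390.

\bibitem[Lur17]{HA}
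J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lur18]{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[NS16]{NS}
R.~Nagpal and A.~Snowden, \emph{Gr\"obner coherent rings and modules}, arXiv:1606.03429.

\bibitem[Swa19]{Swa}
R.~G. Swan, \emph{K-theory of coherent rings}, J. Algebra Appl. \textbf{18} (2019).

\bibitem[Vas97]{Vas}
W.~V. Vasconcelos, \emph{Flatness testing and torsionfree morphisms}, J. Pure Appl. Algebra \textbf{122} (1997), 313--321.

\end{thebibliography}

\end{document}
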